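\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\e{{\rm e}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\d{{\rm d}}
\def\curl{{\rm curl}}
\def\eps{{\varepsilon}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A single energy estimate for the transfer of Navier--Stokes regularity from $\R^3$ to large periodic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Robinson (2021) proved that if the Navier--Stokes equations on $\R^3$ have a strong solution $u$ on $[0,T]$, then so do the equations on the periodic domain $Q_\alpha=(-\alpha,\alpha)^3$ for all large $\alpha$, provided that the initial data converge in $H^1$, and that the periodic solutions $u_\alpha$ converge to $u$. This paper gives a short proof of both assertions. The periodic solution is regarded as a solution on the whole space, and one $H^1$ estimate is made for the difference $u_\alpha-u$ multiplied by a cut-off function.

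The argument needs no compactness, no estimate of the spatial decay of solutions, and no correction of the divergence. It also gives more: convergence holds in $C([0,T];H^1)\cap L^2(0,T;H^2)$, and for a compactly-supported initial velocity or vorticity the error on $Q_\alpha$ is $O(1/\alpha)$.
\end{abstract}

\section{Introduction}

This paper is concerned with the approximation of a solution $u$ of the Navier--Stokes equations
\begin{equation}\label{NSE}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad\nabla\cdot u=0
\end{equation}
on $\R^3$ by solutions $u_\alpha$ on the periodic domains $Q_\alpha=(-\alpha,\alpha)^3$. Suppose that the initial data converge in $H^1$ as $\alpha\to\infty$. Robinson (2021, Theorem 6.2) showed that an extension of $u_\alpha$ then converges to $u$ on the local existence interval, in $L^r(0,T;H^s(\R^3))$ for $1\le s<2$ and $1\le r<2/(s-1)$.\footnote{Theorem numbers refer to the arXiv version. The space is misprinted there as $H^{1+s}$: the proof sets $s=1+\theta$ and estimates the $H^{1+\theta}$ norm.} From this he deduced a `transfer of regularity' (his Theorem 7.1): if $u$ is strong on any interval $[0,T]$, however long, then so is $u_\alpha$ once $\alpha$ is large, and convergence in $L^r(0,T;H^1(\R^3))$, $r<\infty$, holds on the whole interval.

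His proof has several stages. Uniform bounds on the solutions and their time derivatives yield a locally convergent subsequence through the Aubin--Lions theorem. The limit is identified by a uniqueness argument, an estimate on the tails of $u_\alpha$ makes the convergence global, and interpolation improves the norm. Finally, the local result is iterated from a sequence of well-chosen times.

Here all of this is replaced by one differential inequality. A periodic solution satisfies \eqref{NSE} on the whole of $\R^3$, so the two equations can simply be subtracted. Let $\chi$ be a cut-off function that varies on the scale $\alpha$, equals one on a cube somewhat larger than $Q_\alpha$, and vanishes well before the centres of the neighbouring cells. It will be shown that $W=\chi(u_\alpha-u)$ satisfies
$$
\frac{\d}{\d t}\|W\|_{H^1}^2+\|W\|_{H^2}^2\le cM^4\left(\|W\|_{H^1}^2+\alpha^{-2}\right)
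$$
while $\|W\|_{H^1}\le1$, where $M\ge1$ is a bound for $u$ in $H^1$. Since $u_\alpha=u+W$ on an entire period cell, Gronwall's inequality rules out blowup of $u_\alpha$ and proves convergence at the same time. The result, Theorem \ref{main}, contains both of Robinson's theorems and includes the endpoint exponents.

The closest earlier work is on quantitative versions of these theorems. O\.za\'nski (2021) treated large balls with Dirichlet boundary conditions, for localised $H^5\cap W^{5,\infty}$ solutions. He proves spatial decay of $u$, cuts $u$ off, restores incompressibility with a Bogovski\u{\i} correction, and applies an $H^1$ stability estimate. (See also Li \& Su, 2025, and for two dimensions Kelliher, 2008.) For periodic domains He, Li, Xu, \& Yao (2026a) cut off the velocity and vorticity on the scale of the box and avoid a divergence correction by using the vorticity equation. They assume that the data lie in $H^2$ and in weighted spaces, propagate the weighted bounds, and obtain sharp rates that are faster than the one found here. In a second paper (2026b) they obtain a first-order rate for $H^3$ data with a weighted condition on the vorticity. These results do not cover general $H^1$ data.

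O\.za\'nski and He et al.\ cut off $u$ and insert it into the equations on the smaller domain. This leaves residuals such as $\chi(1-\chi)(u\cdot\nabla)u$, which are small only because $u$ decays. The simplification here comes from subtracting first and cutting off afterwards. Every error term then contains a derivative of $\chi$, and so a factor of $1/\alpha$.

The tools themselves are not new. Slowly-varying cut-offs in energy estimates go back to Leray (1934) and are the basis of Robinson's tail estimate; they are applied to differences of solutions in uniqueness proofs for infinite-energy flows (see Anthony \& Zelik, 2013, for example). Continuing one solution for as long as it stays close to a regular one is the `robustness' argument of Constantin (1986), Ponce et al.\ (1994), Chernyshenko et al.\ (2007), and, in $H^1$, Dashti \& Robinson (2008).

Sections \ref{sec:prelim}--\ref{sec:strong} fix notation, discuss the initial data, and recall the classical facts that are used. The estimate is proved in Section \ref{sec:estimate} and the theorem is deduced in Section \ref{sec:transfer}.

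\section{Preliminaries}\label{sec:prelim}

Throughout, $\alpha\ge4$. A function on the periodic domain $Q_\alpha$ is identified with a $2\alpha$-periodic function on $\R^3$. The subscript $\sigma$ means divergence free, and $\dot H^1_\sigma(Q_\alpha)$ consists of the periodic fields in $H^1_{\rm loc}(\R^3)$ that are divergence free and have zero average. Norms, and the $L^2$ inner product $\<\cdot,\cdot\>$, are taken over $\R^3$ unless a domain is shown. The letter $c$ denotes constants that are independent of $\alpha$, of time, and of the solutions.

Set $A=1-\Delta$ and $\|f\|_{H^s}=\|A^{s/2}f\|_{L^2}$. The Sobolev and Agmon inequalities are needed only on $\R^3$:
\begin{equation}\label{sobolev}
\|f\|_{L^4}+\|f\|_{L^6}\le c\|f\|_{H^1},\qquad
\|f\|_{L^\infty}+\|\nabla f\|_{L^3}\le c\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2}.
\end{equation}

Fix $\chi_1\in C_c^\infty(Q_{3/2})$ with $\chi_1=1$ on $Q_{5/4}$, and put
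$$
\chi(x)=\chi_1(x/\alpha),\qquad D=Q_{3\alpha/2}.
$$
Then $\chi$ is supported in $D$, and its derivatives of orders one to three are bounded by $c/\alpha$. In particular the commutator
$$
[A,\chi]f:=A(\chi f)-\chi Af=-2(\nabla\chi\cdot\nabla)f-(\Delta\chi)f
$$
satisfies
\begin{equation}\label{comm}
\|[A,\chi]f\|_{L^2}\le c\alpha^{-1}\|f\|_{H^1(D)}.
\end{equation}

As in Robinson (2021), the extension of a periodic function $v$ is $\tilde v=\psi_\alpha v$. Here $\psi_\alpha$ is smooth, equals one on $Q_\alpha$, vanishes outside $Q_{\alpha+1}$, and is bounded in $C^2$ uniformly in $\alpha$. Since $\alpha+1\le5\alpha/4$, note that $\psi_\alpha\chi=\psi_\alpha$.

\section{Convergence of the initial data}\label{sec:data}

The distance between $u_\alpha^0\in\dot H^1_\sigma(Q_\alpha)$ and $u^0\in H^1_\sigma(\R^3)$ will be measured on the enlarged cube:
$$
\delta_\alpha=\|u_\alpha^0-u^0\|_{H^1(D)}.
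$$
The cube $D$ does not meet any periodic translate of $Q_{\alpha/2}$ other than $Q_{\alpha/2}$ itself, so enlarging the domain costs nothing in the limit.

\begin{lemma}\label{lem:data}
If $\|u_\alpha^0-u^0\|_{H^1(Q_\alpha)}\to0$ as $\alpha\to\infty$ then $\delta_\alpha\to0$.
\end{lemma}

\begin{proof}
Let $U=Q_\alpha\setminus Q_{\alpha/2}$. Both $u_\alpha^0-u^0$ and $u^0$ have $H^1(U)$ norm tending to zero, and hence so does $u_\alpha^0$. Up to a null set, $D\setminus Q_\alpha$ is covered by $26$ periodic translates of $U$. Therefore
$$
\delta_\alpha\le\|u_\alpha^0-u^0\|_{H^1(Q_\alpha)}+\sqrt{26}\,\|u_\alpha^0\|_{H^1(U)}+\|u^0\|_{H^1(\R^3\setminus Q_\alpha)}\to0.\qedhere
$$
\end{proof}

There are two principal examples. In the first, $u^0$ has compact support and $u_\alpha^0$ is its periodisation, which has zero average since $\int u^0_i=\int\nabla\cdot(x_iu^0)=0$. In this case $\delta_\alpha=0$ as soon as ${\rm supp}\,u^0\subset Q_{\alpha/2}$. The second example is given by the following lemma, which is not needed for the proof of the main theorem.

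\begin{lemma}\label{lem:vorticity}
Let $\omega\in L^2_\sigma(\R^3)$ have compact support, and let $u^0\in H^1_\sigma(\R^3)$ and $u_\alpha^0\in\dot H^1_\sigma(Q_\alpha)$ be the velocities with vorticity $\omega$ on $\R^3$ and on $Q_\alpha$. If ${\rm supp}\,\omega\subset Q_{\alpha/4}$ then $\delta_\alpha\le c\alpha^{-3/2}\int|y||\omega(y)|\,\d y$.
\end{lemma}

\begin{proof}
As above, $\int\omega=0$. Let $E(x)=1/(4\pi|x|)$, let $E_1$ be the periodic Green's function of $-\Delta$ on $Q_1$, and set $E_\alpha(x)=\alpha^{-1}E_1(x/\alpha)$. Then $u^0=\curl(E*\omega)$ and $u_\alpha^0=\curl(E_\alpha*\omega)$. The function $h=E_1-E$ satisfies $\Delta h=1/8$ in $Q_2$, so each of its derivatives is bounded on $Q_{7/4}$. For $x\in D$,
$$
u_\alpha^0(x)-u^0(x)=\alpha^{-2}\int\left[(\nabla h)\Big(\frac{x-y}{\alpha}\Big)-(\nabla h)\Big(\frac{x}{\alpha}\Big)\right]\times\omega(y)\,\d y,
$$
where the second term in the bracket contributes zero. By the Mean Value Theorem this expression and its gradient are bounded on $D$ by $c\alpha^{-3}\int|y||\omega|$. Finally, $|D|^{1/2}=(3\alpha)^{3/2}$.
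\end{proof}

\section{Strong solutions of the Navier--Stokes equations}\label{sec:strong}

Let $\Omega=\R^3$ or $Q_\alpha$. A \emph{strong solution} on $[0,T]$ is a weak solution of \eqref{NSE} that belongs to $L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega))$. The following facts are classical; see Chapters 5--7 of Robinson, Rodrigo, \& Sadowski (2016). No uniformity in $\alpha$ is required in either of them.

\begin{theorem}\label{classical}
{\rm(i)} A strong solution on $[0,T]$ belongs to $C([0,T];H^1(\Omega))$ and is smooth for $t>0$. It satisfies \eqref{NSE} with every term in $L^2(0,T;L^2(\Omega))$, where $p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)\in L^2(0,T;H^1(\Omega))$, taken with zero average when $\Omega=Q_\alpha$.

{\rm(ii)} Every $u_\alpha^0\in\dot H^1_\sigma(Q_\alpha)$ gives rise to a unique solution $u_\alpha$ that is strong on each compact subinterval of a maximal interval $[0,T_\alpha)$. If $T_\alpha<\infty$ then $\|u_\alpha(t)\|_{H^1(Q_\alpha)}$ is unbounded on $[0,T_\alpha)$.
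\end{theorem}

On either domain the Fourier transform of $p$ is $-\xi_i\xi_j|\xi|^{-2}\widehat{u_iu_j}$ for $\xi\neq0$, so Plancherel's identity gives
\begin{equation}\label{pressure}
\|p\|_{L^2(\Omega)}\le\|u\|_{L^4(\Omega)}^2.
\end{equation}

Recall also that if $W\in L^2(0,S;H^2)$ and $\partial_tW\in L^2(0,S;L^2)$ then $\|W\|_{H^1}^2$ is absolutely continuous, with derivative $2\<\partial_tW,AW\>$ (Temam, 1977, Chapter III, Lemma 1.2).

\section{Comparison of strong solutions}\label{sec:estimate}

The following estimate is the whole of the analysis. It concerns one fixed value of $\alpha$.

\begin{proposition}\label{key}
There is an absolute constant $C$ with the following property. Let $u$ be a strong solution on $\R^3\times[0,T]$ with initial condition $u^0$, and let $M\ge1$ be such that $\|u(t)\|_{H^1}\le M$ on $[0,T]$. Suppose that $u_\alpha^0\in\dot H^1_\sigma(Q_\alpha)$ and that
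$$
\eps_\alpha:=C\e^{CM^4T}\left(\delta_\alpha+\alpha^{-1}\right)<1.
$$
Then $u_\alpha$ is strong on $[0,T]$, and $W=\chi(u_\alpha-u)$ satisfies
\begin{equation}\label{estimate}
\|W(t)\|_{H^1}^2+\int_0^t\|W\|_{H^2}^2\le\eps_\alpha^2\qquad\mbox{for all }t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
Write $w=u_\alpha-u$ and $q=p_\alpha-p$, so that $W=\chi w$. Consider any interval $[0,S]$, with $S\le T$ and $S<T_\alpha$, on which $\|W\|_{H^1}\le1$.

On $Q_\alpha$ the solution $u_\alpha$ coincides with $u+W$, whose $H^1(\R^3)$ norm is at most $2M$. Since $D$ is covered by $27$ period cells, it follows from \eqref{sobolev} and \eqref{pressure} that
\begin{equation}\label{bounds}
\begin{gathered}
u_\alpha\mbox{ and }w\mbox{ are bounded by }cM\mbox{ in }H^1(D),\ L^4(D),\mbox{ and }L^6(D),\\
\|q\|_{L^2(D)}\le cM^2.
\end{gathered}
\end{equation}

Both solutions satisfy \eqref{NSE} on $\R^3$, so
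$$
\partial_tw+Aw=w-(u_\alpha\cdot\nabla)w-(w\cdot\nabla)u-\nabla q.
$$
Multiplying by $\chi$ gives
\begin{equation}\label{Weq}
\partial_tW+AW=G+F-\chi\nabla q,
\end{equation}
where
$$
G=W-(u_\alpha\cdot\nabla)W-(W\cdot\nabla)u,\qquad F=[A,\chi]w+(u_\alpha\cdot\nabla\chi)w.
$$
By \eqref{sobolev}, \eqref{comm}, and \eqref{bounds},
\begin{align*}
\|G\|_{L^2}&\le\|W\|_{L^2}+\|u_\alpha\|_{L^6(D)}\|\nabla W\|_{L^3}+\|W\|_{L^\infty}\|\nabla u\|_{L^2}\\
&\le cM\|W\|_{H^1}^{1/2}\|W\|_{H^2}^{1/2},\\
\|F\|_{L^2}&\le c\alpha^{-1}\left(\|w\|_{H^1(D)}+\|u_\alpha\|_{L^4(D)}\|w\|_{L^4(D)}\right)\le cM^2\alpha^{-1}.
\end{align*}

The pressure term does not drop out, since $W$ is not divergence free, but it is small. Indeed, $\nabla\cdot w=0$, so the function $g=\nabla\cdot W=\nabla\chi\cdot w$ satisfies
$$
\|g\|_{H^1}\le cM\alpha^{-1}\qquad\mbox{and}\qquad\chi g=\nabla\chi\cdot W.
$$
Hence the compactly-supported field $\chi AW$ has divergence
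$$
\nabla\cdot(\chi AW)=\nabla\chi\cdot AW+\chi Ag=\nabla\chi\cdot AW+A(\nabla\chi\cdot W)-[A,\chi]g,
$$
whose $L^2$ norm is at most $c\alpha^{-1}\|W\|_{H^2}+cM\alpha^{-2}$. An integration by parts now yields
$$
|\<\chi\nabla q,AW\>|=|\<q,\nabla\cdot(\chi AW)\>|\le cM^2\alpha^{-1}\|W\|_{H^2}+cM^3\alpha^{-2}.
$$

Take the inner product of \eqref{Weq} with $AW$. These three bounds give
$$
\frac12\frac{\d}{\d t}\|W\|_{H^1}^2+\|W\|_{H^2}^2\le cM\|W\|_{H^1}^{1/2}\|W\|_{H^2}^{3/2}+cM^2\alpha^{-1}\|W\|_{H^2}+cM^3\alpha^{-2},
$$
and so, by Young's inequality,
$$
\frac{\d}{\d t}\|W\|_{H^1}^2+\|W\|_{H^2}^2\le cM^4\left(\|W\|_{H^1}^2+\alpha^{-2}\right).
$$
Thus $y(t)=\|W(t)\|_{H^1}^2+\alpha^{-2}+\int_0^t\|W\|_{H^2}^2$ satisfies $y'\le cM^4y$. Since $\|W(0)\|_{H^1}\le c\delta_\alpha$, for a suitable absolute constant $C$ it follows that $\|W(0)\|_{H^1}\le\eps_\alpha$ and that \eqref{estimate} holds for $t\in[0,S]$.

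The continuous function $\|W(t)\|_{H^1}$ therefore starts below $1$. If it first reached $1$ at some time $S\in[0,T]\cap[0,T_\alpha)$, then \eqref{estimate} would give $1\le\eps_\alpha$, which is false. So \eqref{estimate} and the bound $\|u_\alpha(t)\|_{H^1(Q_\alpha)}\le2M$ hold throughout $[0,T]\cap[0,T_\alpha)$, and $T_\alpha>T$ by Theorem \ref{classical}\,(ii).
\end{proof}

\section{Convergence and the transfer of regularity}\label{sec:transfer}

It remains only to let $\alpha\to\infty$.

\begin{theorem}\label{main}
Let $u^0\in H^1_\sigma(\R^3)$ give rise to a strong solution $u$ on $[0,T]$. Suppose that $u_\alpha^0\in\dot H^1_\sigma(Q_\alpha)$ and $\|u_\alpha^0-u^0\|_{H^1(Q_\alpha)}\to0$ as $\alpha\to\infty$; this holds in particular if $\tilde u_\alpha^0\to u^0$ in $H^1(\R^3)$. Then for all sufficiently large $\alpha$ the solution $u_\alpha$ on $Q_\alpha$ with initial condition $u_\alpha^0$ is strong on $[0,T]$, and
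\begin{equation}\label{convergence}
\tilde u_\alpha\to u\qquad\mbox{in}\qquad C([0,T];H^1(\R^3))\cap L^2(0,T;H^2(\R^3)).
\end{equation}
Consequently $\tilde u_\alpha\to u$ in $L^r(0,T;H^s(\R^3))$ whenever $1\le s\le2$ and $1\le r\le2/(s-1)$, with $r=\infty$ allowed if $s=1$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:data}, $\eps_\alpha\to0$, so Proposition \ref{key} applies for all large $\alpha$. Since $\psi_\alpha\chi=\psi_\alpha$,
$$
\tilde u_\alpha-u=\psi_\alpha W-(1-\psi_\alpha)u,
$$
and therefore, for $k=1,2$,
$$
\|\tilde u_\alpha-u\|_{H^k}\le c\|W\|_{H^k}+c\|u\|_{H^k(\R^3\setminus Q_\alpha)}.
$$
The first term is controlled by \eqref{estimate}. For $k=1$ the second is a continuous function of $t$ that decreases to zero as $\alpha\to\infty$, so it tends to zero uniformly by Dini's Theorem. For $k=2$ it tends to zero in $L^2(0,T)$ by dominated convergence. This proves \eqref{convergence}.

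For $1<s\le2$ and $r=2/(s-1)$, the inequality $\|f\|_{H^s}\le\|f\|_{H^1}^{2-s}\|f\|_{H^2}^{s-1}$ gives
$$
\int_0^T\|f\|_{H^s}^r\le\sup_{[0,T]}\|f\|_{H^1}^{r-2}\int_0^T\|f\|_{H^2}^2.
$$
Take $f=\tilde u_\alpha-u$; smaller values of $r$ follow from H\"older's inequality.
\end{proof}

This contains Theorem 7.1 of Robinson (2021), and his Theorem 6.2 is the case in which $T$ is the local existence time.

The theorem applies to both examples of Section \ref{sec:data}, and for these Proposition \ref{key} also provides a rate. If ${\rm supp}\,u^0\subset Q_{\alpha/2}$ and $u_\alpha^0$ is the periodisation of $u^0$, then $u_\alpha$ is strong on $[0,T]$ whenever $\alpha>C\e^{CM^4T}$, and
$$
\sup_{0\le t\le T}\|u_\alpha(t)-u(t)\|_{H^1(Q_\alpha)}\le\frac{C\e^{CM^4T}}{\alpha}.
$$
For a compactly-supported initial vorticity in $L^2$, Lemma \ref{lem:vorticity} shows that the error is again $O(1/\alpha)$.

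\section*{Conclusion}

The convergence of periodic solutions and the transfer of regularity both follow from a stability estimate for the localised difference of two solutions on $\R^3$. Apart from the local theory of strong solutions, the proof uses only Plancherel's identity and the Sobolev and Agmon inequalities on the whole space.

It also gives an error estimate of the kind that Robinson asked for, under his original hypotheses. The rate $1/\alpha$ is not claimed to be optimal, and He et al.\ (2026a) obtain better rates for smoother, localised data. The size of domain required depends on the $H^1$ bound for the solution $u$, and the periodic data must be small near the boundary of the cell. The result therefore does not show that global regularity on $\R^3$ would imply global regularity on a fixed periodic domain.

\section*{References}\parindent0pt\parskip7pt

Anthony, P. \& Zelik, S. (2013) Infinite-energy solutions for the Navier--Stokes equations in a strip revisited. arXiv:1311.3128.

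Chernyshenko, S.I., Constantin, P., Robinson, J.C., \& Titi, E.S. (2007) A posteriori regularity of the three-dimensional Navier--Stokes equations from numerical computations. \textit{J. Math. Phys.} {\bf 48}, 065204.

Constantin, P. (1986) Note on loss of regularity for solutions of the 3-D incompressible Euler and related equations. \textit{Commun. Math. Phys.} {\bf 104}, 311--326.

Dashti, M. \& Robinson, J.C. (2008) An a posteriori condition on the numerical approximations of the Navier--Stokes equations for the existence of a strong solution. \textit{SIAM J. Numer. Anal.} {\bf 46}, 3136--3150.

He, L.-B., Li, B., Xu, L., \& Yao, F. (2026a) Quantitative error estimates for periodic large-box approximations of incompressible Navier--Stokes flows on $\R^3$. arXiv:2612.30077.

He, L.-B., Li, B., Xu, L., \& Yao, F. (2026b) Large-box Fourier spectral approximation of the 3D Navier--Stokes equations on $\R^3$. arXiv:2612.32029.

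Kelliher, J.P. (2008) Expanding domain limit for incompressible fluids in the plane. \textit{Commun. Math. Phys.} {\bf 278}, 753--773.

Leray, J. (1934) Sur le mouvement d'un liquide visqueux emplissant l'espace. \textit{Acta Math.} {\bf 63}, 193--248.

Li, S. \& Su, X. (2025) Spacetime decay of mild solutions and conditional quantitative transfer of regularity of the incompressible Navier--Stokes equations from $\R^n$ to bounded domains. arXiv:2501.15243.

O\.za\'nski, W.S. (2021) Quantitative transfer of regularity of the incompressible Navier--Stokes equations from $\R^3$ to the case of a bounded domain. arXiv:2107.01803.

Ponce, G., Racke, R., Sideris, T.C., \& Titi, E.S. (1994) Global stability of large solutions to the 3D Navier--Stokes equations. \textit{Commun. Math. Phys.} {\bf 159}, 329--341.

Robinson, J.C. (2021) Using periodic boundary conditions to approximate the Navier--Stokes equations on $\R^3$ and the transfer of regularity. \textit{Nonlinearity} {\bf 34}, 7683. arXiv:2008.04725.

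Robinson, J.C., Rodrigo, J.L., \& Sadowski, W. (2016) \textit{The three-dimensional Navier--Stokes equations}. Cambridge University Press, Cambridge, UK.

Temam, R. (1977) \textit{Navier--Stokes equations: theory and numerical analysis}. North-Holland, Amsterdam.

\end{document}
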